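\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\Z{{\bf Z}}\def\C{{\bf C}}\def\Q{{\bf Q}}\def\P{{\bf P}}\def\F{{\bf F}}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cL{\mathcal L}
\def\cT{\mathcal T}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\sZ{\mathsf Z}\def\sW{\mathsf W}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\aj}{aj}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}

\begin{document}

\title[The fixed locus of an EPW cube]{Topology and Hodge numbers of the fixed locus of the antisymplectic involution of an EPW cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
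\subjclass[2020]{14D06, 14F35, 14F45, 14J42}
\keywords{EPW cubes, antisymplectic involutions, Lagrangian subvarieties, Hodge numbers, fundamental group.}

\begin{abstract}
The antisymplectic involution of a smooth EPW cube fixes a Lagrangian threefold $\sW_A$, which Rizzo proved to be rigid. We determine the Hodge numbers, the integral cohomology groups and the fundamental group of $\sW_A$, and we show that its universal cover has the homotopy type of a bouquet of $3$-spheres. The proof starts from Rizzo's degeneration, which involves a plane sextic, and lets this sextic acquire ten nodes.
\end{abstract}

\maketitle

\section{Introduction}

EPW cubes, introduced in \cite{IKKR19}, are projective hyper-K\"ahler sixfolds which come with an antisymplectic involution. This paper is about the topology of the fixed locus of that involution.

We recall the construction. A Lagrangian subspace $A\subset\bw3V_6$, where $V_6\simeq\C^6$, stratifies $\Gr(3,V_6)$ by the loci
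$$
\sZ_A^{\ge i}=\{[V_3]\mid \dim(A\cap(\bw2V_3\wedge V_6))\ge i\}.
$$
We always assume that $A$ has no decomposable vectors and that $\sZ_A^{\ge4}=\varnothing$. The EPW cube $\widetilde\sZ_A$ is then a smooth double cover of $\sZ_A^{\ge2}$ (\cite{IKKR19,DK20a}). The covering involution fixes a smooth Lagrangian threefold $\sW_A\simeq\sZ_A^{\ge3}$. These threefolds form a smooth family over a connected base, so their topology and Hodge numbers do not depend on $A$.

The main theorems of \cite{Riz25} say that $\sW_A$ is irreducible, atomic and rigid, with topological Euler characteristic $-1200$. Rigidity means that $h^{1,0}(\sW_A)=0$. For the other Hodge numbers, Rizzo obtains the inequality $h^{2,0}(\sW_A)\ge45$ and the relations
\begin{equation}\label{eq:chi}
\chi(\sW_A,\cO_{\sW_A})=-130,\qquad \chi(\sW_A,\Omega^1_{\sW_A})=470
\end{equation}
(\cite[Corollary~5.6 and Proposition~3.3]{Riz25}). This leaves $h^{2,0}$, $h^{1,1}$, $h^{3,0}$ and $h^{2,1}$ undetermined. Our first theorem computes them, together with the integral cohomology.

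\begin{theo}\label{thm:cohomology}
Let $\sW_A$ be the fixed locus of the involution of a smooth EPW cube.
\begin{enumerate}[\rm(a)]
\item Its Hodge numbers are
$$h^{1,0}=0,\quad h^{2,0}=45,\quad h^{1,1}=100,\quad h^{3,0}=176,\quad h^{2,1}=615.$$
\item The groups $H^n(\sW_A,\Z)$, for $n=0,\dots,6$, are
$$\Z,\quad 0,\quad \Z^{190}\oplus(\Z/2)^{21},\quad \Z^{1582},\quad \Z^{190},\quad(\Z/2)^{21},\quad\Z.$$
\item Exactly one connected \'etale double cover $\widetilde\sW_A\to\sW_A$ has nonzero irregularity. This irregularity is $10$, and there is an isomorphism of Hodge structures $H^2(\sW_A,\Q)\simeq\bw2H^1(\widetilde\sW_A,\Q)$.
\end{enumerate}
\end{theo}

We deduce this from a statement about homotopy groups. For $n\ge2$, let $G_n$ be the group generated by $a_1,b_1,\dots,a_{10},b_{10}$ and a central element $\mu$, with relations
$$
\mu^n=1,\qquad [a_i,a_j]=[b_i,b_j]=1,\qquad [a_i,b_j]=\mu^{\delta_{ij}}.
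$$
It is a central extension of $\Z^{20}$ by $\Z/n$.

\begin{theo}\label{thm:homotopy}
The fundamental group of $\widetilde\sW_A$ is $G_2$. The fundamental group of $\sW_A$ is the group $\Pi$ obtained from $G_2$ by adding a generator $s$ and the relations
$$
s^2=\mu,\qquad sa_is^{-1}=a_i^{-1},\qquad sb_is^{-1}=b_i^{-1}.
$$
Moreover $\pi_2(\sW_A)=0$, and the universal cover of $\sW_A$ is homotopy equivalent to a bouquet of infinitely many $3$-spheres.
\end{theo}

The rigidity of $\sW_A$ thus reflects the fact that $s$ acts by $-1$ on $\Z^{20}$. We also obtain the Hodge numbers of every finite \'etale cover of $\sW_A$ (Corollary~\ref{cor:covers}).

Our starting point is the degeneration that Rizzo constructed by the methods of \cite{FMOS22,FMOS23}. Its special fiber is the symmetric cube of a plane sextic $\Gamma$, glued to itself along the divisor $E$ of collinear triples. This degeneration is not semistable, but we show that it is toroidal. It therefore describes $\sW_A$ topologically in terms of $\Gamma^{(3)}\smallsetminus E$. The divisor $E$ is not ample, so the Lefschetz theorem does not control this complement. We study it by specializing $\Gamma$ to a rational curve. The pair $(\Gamma^{(3)},E)$ is then replaced by a blow-up of $\P^3$ and the K3 cover of a Reye congruence (see \cite{Cos83} for these surfaces).

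The model for Theorem~\ref{thm:homotopy} is a theorem of Collino \cite{Col82}, also proved by degeneration: the fundamental group of the Fano surface of a cubic threefold is a central extension of $\Z^{10}$ by $\Z/2$ (see also \cite{Bea14}). Theorem~\ref{thm:cohomology}(c) parallels the result of Debarre and Kuznetsov \cite{DK20b} that the Albanese variety of a double EPW surface is the $10$-dimensional intermediate Jacobian of a Gushel--Mukai threefold. We do not decide whether $\widetilde\sW_A$ has this same Albanese variety. Two techniques are borrowed: proving commutativity by showing that meridians are central, as in \cite{Nor83}, and deducing vanishing from nontrivial local monodromy, as in \cite{EV92}.

\subsection*{Structure of the paper}
Section~\ref{sec:triples} turns Rizzo's degeneration into a topological model for $\sW_A$. Section~\ref{sec:rational} describes the specialization to a rational sextic, and Section~\ref{sec:complement} uses it to compute $\pi_1$ and $\pi_2$ of $\Gamma^{(3)}\smallsetminus E$. Theorem~\ref{thm:homotopy} is proved in Section~\ref{sec:homotopy}, and Theorem~\ref{thm:cohomology} in Section~\ref{sec:cohomology}.

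\section{Collinear triples on a plane sextic}\label{sec:triples}

\subsection{The divisor $E$}
Let $\Gamma\subset\P^2$ be a very general sextic and let $L=\cO_\Gamma(1)$. The genus of $\Gamma$ is $10$, and $\omega_\Gamma=L^3$. We set
$$
X=\Gamma^{(3)},\qquad J=\Pic^3(\Gamma),\qquad\Lambda=H_1(J,\Z),
$$
and write $\aj\colon X\to J$ for the Abel--Jacobi map. We view the principal polarization $\theta\in H^2(J,\Z)$ also as a unimodular alternating form on $\Lambda$. Let $x\in H^2(X,\Z)$ be the class of the ample divisor $X_p=p+\Gamma^{(2)}$. The map
\begin{equation}\label{eq:3conn}
(\aj,x)\colon X\longrightarrow J_\infty\coloneqq J\times\C\P^\infty
\end{equation}
is $3$-connected. Indeed, $\Gamma^{(n)}\subset\Gamma^{(n+1)}$ is $n$-connected by the Lefschetz theorem, and $\Gamma^{(n)}$ is a $\P^{n-10}$-bundle over $\Pic^n(\Gamma)$ for large $n$.

Let $E\subset X$ be the divisor of collinear triples, that is, the degeneracy divisor of $H^0(L)\otimes\cO_X\to L^{[3]}$. It is smooth (see \cite[Proposition~4.2]{Riz25} or Section~\ref{sec:hilbert}). Let $N$ be its normal bundle. Taking the residual triple on the line defines an involution $\sigma$ of $E$, which has no fixed points because $\Gamma$ has no tritangent. We have $\aj\circ\,\sigma=\tau\circ\aj$, where $\tau$ is the involution $D\mapsto L\otimes D^{-1}$ of $J$.

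Let $\lambda$ be the pullback of the hyperplane class under the map $E/\sigma\to\check\P^2$ that sends a triple to its line. We use the same letter for its pullback to $E$. In integral cohomology,
\begin{equation}\label{eq:classes}
[E]=\theta-6x,\qquad \theta|_E=3\lambda,\qquad\lambda=x+\sigma^*x,\qquad c_1(N)=3(\sigma^*x-x).
\end{equation}
To see this, recall that $c_1((L^m)^{[3]})=\theta+(6m-12)x$ (\cite[Chapter~VIII, \S2]{ACGH85}). The case $m=1$ is the first equality. On $E$, the evaluation map $H^0(L^2)\otimes\cO_E\to(L^2)^{[3]}$ is surjective with kernel $H^0(L)\otimes\cO_E(-\lambda)$, which gives the second. The pencil of lines through $p$ pulls back to $X_p|_E+\sigma^*(X_p|_E)$, which gives the third. The fourth follows.

We denote by $U$ the real oriented blow-up of $X$ along $E$. It is a compact manifold with interior $X\smallsetminus E$, whose boundary $B$ is the circle bundle of $N$. The class $\mu$ of a fiber of $B\to E$ is central in $\pi_1(B)$.

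\subsection{Nearby fibers}\label{sec:rounding}
Let $\cY\to\Delta$ be a proper family over a disc, with a possibly empty divisor $\cE$. Suppose that, near each point of $\cY_0$, the family is given by equations
$$u_1v_1=\dots=u_rv_r=t^k\quad\text{in }\C^{2r}\times\C^m\times\Delta,$$
and that $\cE$ is locally empty or the zero set of a coordinate of $\C^m$. We only need the cases $r\le1$ and $k=1$. For small $t\ne0$, the real oriented blow-up of $\cY_t$ along $\cE_t$ is then homeomorphic to the following space. Normalize $\cY_0$, take the real oriented blow-up along all the branches of the preimages of $\cE$ and of the double locus, and glue the boundary pieces $\{|u_j|=0\}$ and $\{|v_j|=0\}$ by the rule $\arg u_j+\arg v_j=0$.

This is a special case of \cite[Theorem~5.1]{NO10}, by which a proper, separated, exact, log smooth morphism induces a topological fiber bundle of Kato--Nakayama spaces. The log structure here is the one defined by $\cY_0+\cE$.

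\subsection{A topological model for $\sW_A$}
Apart from \eqref{eq:chi}, the only result that we need from \cite{Riz25} is the following.

\begin{theo}[{\cite[Proposition~4.2, Lemma~4.7 and Section~5]{Riz25}}]\label{thm:rizzo}
There is a flat proper family $\cY\to\Delta$ whose fibers over $t\ne0$ are smooth threefolds $\sW_{A_t}$, and whose special fiber is reduced with normalization $X$. The normalization map is an isomorphism off $E$ and restricts to the quotient map $E\to E/\sigma$. Along $E/\sigma$, the special fiber is locally isomorphic to $\{uv=0\}\times\C^2$.
\end{theo}

Call a trivialization $\kappa$ of $N\otimes\sigma^*N$ \emph{symmetric} if $\kappa_e(v,w)=\kappa_{\sigma e}(w,v)$ for all $e\in E$. Such a trivialization defines a free involution $\hat\sigma$ of $B$ over $\sigma$, by the condition $\kappa(v,\hat\sigma v)>0$. This involution reverses the orientation of the fibers.

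\begin{prop}\label{prop:model}
For some symmetric trivialization $\kappa$, the threefold $\sW_A$ is homeomorphic to the quotient of $U$ that identifies each $v\in B$ with $\hat\sigma v$.
\end{prop}

\begin{proof}
By the Morse lemma with parameters, $\cY$ has local equations $uv=f(z,t)$ along $E/\sigma$, where $z\in\C^2$ and $f(z,0)=0$. The function $f$ is not zero, since the nearby fibers are smooth. Work along a connected component of $E/\sigma$. Let $k$ be the largest integer such that $t^k$ divides all these functions, and write $f=t^kg$.

The expressions $g(z,0)\,\partial_u\otimes\partial_v$ glue to a nonzero section of the line bundle on $E/\sigma$ obtained by descent from $N\otimes\sigma^*N$ (compare \cite{Fri83}). Indeed, let $u'v'-t^kg'=\varepsilon(uv-t^kg)$ be another such equation, with $\varepsilon$ a unit. Comparing relative singular schemes modulo $t^k$ gives $(u',v',t^k)=(u,v,t^k)$. Setting $u=v=0$, we get $g'=\varepsilon g$ on $E/\sigma$, while the Hessians give $du'\,dv'=\varepsilon\,du\,dv$ there.

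By \eqref{eq:classes}, we have $c_1(N\otimes\sigma^*N)=0$, so this section vanishes nowhere. It defines $\kappa$. After dividing $u$ by $g$, the local equation becomes $uv=t^k$, and Section~\ref{sec:rounding} applies.
\end{proof}

\section{A rational degeneration of the sextic}\label{sec:rational}

\subsection{A quartic surface with ten lines}
A general net of binary sextic forms maps $\P^1$ birationally onto a plane sextic $\Gamma_0$ whose singularities are ten nodes $n_1,\dots,n_{10}$. Let $p_i^+,p_i^-\in\P^1$ be the preimages of $n_i$, and let $\rho_i$ be a quadratic form vanishing at them.

A net with one marked node can be written $\langle\rho_if_4,\rho_if_4',f_6\rangle$. A net with two marked nodes can be written $\langle\rho_i\rho_jf_2,\rho_if_4,\rho_jf_4'\rangle$. Here the subscript of each form $f$ is its degree. Both families are irreducible and generically finite over the space of nets. So, for a general net and for all $i\ne j$:
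\begin{itemize}
\item the lines through $n_i$ cut out a general pencil of degree $4$ on $\P^1$;
\item the line through $n_i$ and $n_j$ meets $\Gamma_0$ in two further points, which are distinct and smooth on $\Gamma_0$.
\end{itemize}

In $\P^3=|\cO_{\P^1}(3)|$, let $P_i^\pm$ be the plane of divisors containing $p_i^\pm$. These twenty planes are in general position, and the ten lines $l_i=P_i^+\cap P_i^-$ are disjoint. Let $\widehat X\to\P^3$ be the blow-up of these lines, with exceptional divisors $e_i$, and let $H$ be the hyperplane class. Projection from $l_i$ is a morphism $\phi_i\colon\widehat X\to\P^1$. Its fibers over $0$ and $\infty$ are the strict transforms $D_i^+$ and $D_i^-$ of $P_i^+$ and $P_i^-$. Both have class $D_i=H-e_i$.

Consider the pairs $(f,f')\in\P^3\times\P^3$ of cubic forms whose product lies in the net. They form a complete intersection of four divisors of type $(1,1)$, which is a smooth K3 surface by Bertini's theorem. The involution $\sigma$ exchanging the two factors has no fixed points on it, because a general plane in $|\cO_{\P^1}(6)|$ misses the threefold of squares. Since $\Gamma_0$ has only nodes, no cubic form divides two independent members of the net. The first projection therefore embeds this surface as a smooth quartic $Q\subset\P^3$.

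The quartic $Q$ contains the lines $l_i$. We identify it with its strict transform in $\widehat X$, whose class is
\begin{equation}\label{eq:Q}
[Q]=4H-\sum e_i=\sum D_i-6H.
\end{equation}
Set $C_i^\pm=Q\cap D_i^\pm$, and write $C_i\in H^2(Q,\Z)$ for the common class of these two curves.

\begin{lemm}\label{lem:quartic}
\begin{enumerate}[\rm(a)]
\item The divisor $\Sigma=Q+\sum(D_i^++D_i^-)$ has simple normal crossings. The curves $C_i^\pm$ are smooth and irreducible, and $C_i\cdot C_j=2$ for $i\neq j$.
\item The classes of the components of $\Sigma$ span a subgroup of rank $11$ and index $6$ in $H^2(\widehat X,\Z)$. Their restrictions to $Q$ span a subgroup of rank $11$ which has index $18$ in its saturation in $H^2(Q,\Z)$.
\item The class $\sum D_i$ is ample on $\widehat X$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The divisor $\sum(D_i^++D_i^-)$ has simple normal crossings, because we have blown up strata of a generic arrangement of planes. The curve $C_i^\pm$ is the cubic residual to $l_i$ in $Q\cap P_i^\pm$. Its points are the divisors $p_i^\pm+Z$, where $Z$ is contained in a member of the pencil of degree $4$ attached to $n_i$. As this pencil is general, the argument just given for $Q$ shows that $C_i^\pm$ is a smooth plane cubic.

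From $C_i=H-l_i$ we get $C_i^2=0$ and $C_i\cdot C_j=2$. The curves $C_i^\epsilon$ and $C_j^{\epsilon'}$ both contain the two points $p_i^\epsilon+p_j^{\epsilon'}+c$, where $c$ is a residual point of the line $n_in_j$. They therefore meet transversally, at points lying on no third curve $C_k^\pm$.

(b) The first claim follows from \eqref{eq:Q}, since $H,D_1,\dots,D_{10}$ is a basis of $H^2(\widehat X,\Z)$.

The quotient $Q/\sigma$ is an Enriques surface, so the $\sigma$-invariant sublattice $S$ of $H^2(Q,\Z)$ has rank $10$ and discriminant $\pm2^{10}$ (\cite[VIII.19]{BHPV04}). The classes $C_i$ lie in $S$, because $\sigma(C_i^+)=C_i^-$. Their Gram matrix has determinant $-9\cdot2^{10}$, so they span a sublattice of index $3$ in $S$.

In $\P^3\times\P^3$ we compute $H\cdot\sigma^*H=6$. Hence $H-\sigma^*H$ has square $-4$, and is primitive in the even lattice $H^2(Q,\Z)$. If $w+cH$ is an integral class, with $w\in S_\Q$ and $c\in\Q$, then so is $c(H-\sigma^*H)$. Thus $c\in\Z$ and $w\in S$, which shows that $S\oplus\Z H$ is saturated. By \eqref{eq:Q}, our subgroup is spanned by the $C_i$ and $6H$, so its index is $3\cdot6$.

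(c) We show that $(\phi_i)\colon\widehat X\to(\P^1)^{10}$ is finite. Suppose that it contracts an irreducible curve $Z$. Then $H\cdot Z>0$, since $\widehat X$ embeds in $\P^3\times(\P^1)^{10}$. By \eqref{eq:Q} we get $Q\cdot Z<0$, hence $Z\subset Q$. On $Q$, the curve $Z$ is orthogonal to all the $C_i$, hence to $S$. This is absurd, as $S$ contains the ample class $H+\sigma^*H$.
\end{proof}

\subsection{The relative Hilbert scheme}\label{sec:hilbert}
Let $(\Gamma_t)_{t\in\Delta}$ be a general pencil of sextics through $\Gamma_0$. Let $\cX\to\Delta$ be the relative Hilbert scheme of length $3$ subschemes, and let $\cE\subset\cX$ be the degeneracy divisor of $H^0(\P^2,\cO(1))\otimes\cO_\cX\to\cO(1)^{[3]}$.

We use Ran's local description of $\cX$ (\cite[Theorems~2 and~3, their proofs, and Construction~3.2]{Ran05}). Near a node $yz=t$, the relative Hilbert scheme of length $m$ subschemes is covered by charts with coordinates $(F,G,u,v)$. Here $F(y)$ and $G(z)$ are monic polynomials whose degrees add up to $m-1$, we have $t=uv$, and the corresponding ideal is
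$$(yz-t,\ yF-vG,\ zG-uF).$$
So $\cX$ has local equations as in Section~\ref{sec:rounding}, with $k=1$, and each node contributes at most one equation $uv=t$.

On the branch $v=0$, the associated divisor on the normalized curve is given by the pair of polynomials $(F,\,zG-uF(0))$. If $\deg F>0$, this is a standard chart of the blow-up of the locus $l_i$ where both constant terms vanish. If $F=1$, it is an isomorphism onto its image. The branch $u=0$ is similar. Hence the normalization of $\cX_0$ is $\widehat X$, and $\cX_0$ is obtained by gluing $D_i^+$ to $D_i^-$ for each $i$.

The pullback of $\cE$ to $\widehat X$ agrees with $Q$ away from the divisors $e_i$ and $D_i^\pm$. It contains none of these divisors, because their general points are non-collinear subschemes. It is therefore equal to $Q$. By Lemma~\ref{lem:quartic}(a), a local equation of $\cE$ can be taken as a coordinate of the smooth factor in Section~\ref{sec:rounding}.

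In particular, $\cE_t$ is smooth for small $t\neq0$. The sextics for which both the curve and its divisor of collinear triples are smooth form a connected family, so $(X,E)$ is diffeomorphic to $(\cX_t,\cE_t)$. Section~\ref{sec:rounding} now gives the following.

\begin{prop}\label{prop:corners}
Let $R$ be the manifold with corners obtained by real oriented blow-up of $\widehat X$ along the components of $\Sigma$, and let $R_Q$ and $R_i^\pm$ be its faces. Then $U$ is obtained from $R$ by gluing $R_i^+$ to $R_i^-$ for $i=1,\dots,10$, and $B$ is the image of $R_Q$.
\end{prop}

We call the image of $R_i^\pm$ the $i$-th \emph{wall}. The walls are two-sided hypersurfaces which cross each other and $B$ like coordinate hyperplanes. We write $\mu_i^\pm$ for the meridian of $D_i^\pm$. The meridian of $Q$ maps to $\mu$, and we denote it by the same letter.

\section{The complement of $E$}\label{sec:complement}

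\subsection{Fundamental groups}

\begin{lemm}\label{lem:abelian}
Let $Y$ be $R$ or $R_Q$.
\begin{enumerate}[\rm(a)]
\item The maps $\pi_1(Y\cap R_i^\pm)\to\pi_1(Y)$ are surjective.
\item The group $\pi_1(Y)$ is abelian and generated by $\mu$ and the $\mu_i^\pm$. In $\pi_1(R)$ we have $\mu_i^+\mu_i^-\mu=1$.
\item We have $\pi_1(Y)\simeq\Z^{10}\oplus T$, where $T$ has order $6$ for $Y=R$ and order $18$ for $Y=R_Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $\Omega$ be $\widehat X\smallsetminus\Sigma$ or $Q\smallsetminus\bigcup C_j^\pm$, and consider $\phi_i\colon\Omega\to\C^*$. Its general fiber $\Phi$ is connected, and every fiber has a smooth point. For $\widehat X$, this holds because each fiber contains a dense open subset of a plane. For $Q$, it holds because plane sections of a smooth surface in $\P^3$ are reduced, and the curves $C_j^\pm$ with $j\ne i$ are not contained in fibers. By \cite[Lemma~1.5]{Nor83}, these two conditions imply that
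$$\pi_1(\Phi)\to\pi_1(\Omega)\to\pi_1(\C^*)\to1$$
is exact.

By Lemma~\ref{lem:quartic}(a), the map $\phi_i$ is a fiber bundle over a small punctured disc around $0$ or $\infty$. The fundamental group of the preimage of this disc therefore surjects onto $\pi_1(\Omega)$. This preimage is homotopy equivalent to the corresponding face of the real oriented blow-up, which proves (a) for $R$. For $R_Q$, it remains to note that $R_Q$ is a circle bundle over the real oriented blow-up of $Q$ along the curves $C_j^\pm$.

(b) The class $\mu_i^\pm$ is central in $\pi_1(Y\cap R_i^\pm)$, as it is the fiber of a principal circle bundle. By (a), it is central in $\pi_1(Y)$. Since $\widehat X$ and $Q$ are simply connected, $\pi_1(Y)$ is generated by the $\mu_i^\pm$ and the conjugates of $\mu$. In $\pi_1(R_Q)$, the class $\mu$ is central. In $\widehat X$, a general fiber of $e_i\to l_i$ meets $\Sigma$ transversally in three points, one on each of $D_i^+$, $D_i^-$ and $Q$. This gives $\mu_i^+\mu_i^-\mu=1$, so $\mu$ is central in $\pi_1(R)$ too.

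(c) Up to homotopy, $Y$ is the complement of $21$ irreducible divisors in a simply connected manifold $Y'$. For $Y=R$ we take $Y'=\widehat X$, and for $Y=R_Q$ we take the total space of the normal bundle of $Q$. So $H_1(Y,\Z)$ is the cokernel of the map $H_2(Y',\Z)\to\Z^{21}$ given by intersection numbers. Now apply Lemma~\ref{lem:quartic}(b) to the transposed map.
\end{proof}

Let $\cL$ be the total space of the complex line bundle on $J_\infty$ with Chern class $\theta-6x$, and let $\cL^\times$ be the complement of the zero section. The homotopy sequence of $\cL^\times\to J_\infty$ shows that $\cL^\times$ is aspherical. Its fundamental group is $G_6$, where $\mu$ is the class of the fiber and the commutator pairing is $\theta$ modulo $6$, up to a sign that plays no role. By \eqref{eq:classes}, an equation of $E$ lifts \eqref{eq:3conn} to a map $X\to\cL$ which is transverse to the zero section and meets it along $E$. We thus obtain a map $X\smallsetminus E\to\cL^\times$.

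\begin{prop}\label{prop:pi1U}
The map $X\smallsetminus E\to\cL^\times$ induces an isomorphism $\pi_1(U)\simeq G_6$. The map $\pi_1(B)\to\pi_1(U)$ is surjective, and the kernel $K$ of $\pi_1(B)\to\Lambda$ has order at most $18$.
\end{prop}

\begin{proof}
Let $(Y,\overline Y)$ be $(R,U)$ or $(R_Q,B)$, and let $G^\circ$ be the image of $\pi_1(Y)$ in $\pi_1(\overline Y)$. Removing the pairwise intersections of the walls from $\overline Y$ leaves a graph of spaces with one vertex and ten loops. Its fundamental group surjects onto $\pi_1(\overline Y)$. By van Kampen's theorem, $\pi_1(\overline Y)$ is generated by $G^\circ$ and loops $\gamma_1,\dots,\gamma_{10}$, where $\gamma_i$ crosses the $i$-th wall once and no other wall. In both cases the $\gamma_i$ can be chosen in $B$.

By Lemma~\ref{lem:abelian}(a), each $\gamma_i$ normalizes $G^\circ$. Any two walls meet in $\overline Y$, because $C_i\cdot C_j>0$. A small loop around their intersection shows that $[\gamma_i,\gamma_j]\in G^\circ$. Thus $G^\circ$ is normal and $\pi_1(\overline Y)/G^\circ$ is a quotient of $\Z^{10}$.

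By Lemma~\ref{lem:abelian}(b), the map $\pi_1(R_Q)\to\pi_1(R)$ is onto, hence so is $\pi_1(B)\to\pi_1(U)$. Both groups therefore surject onto $\pi_1(X)=\Lambda\simeq\Z^{20}$. Compare Hirsch lengths, using Lemma~\ref{lem:abelian}(c). We find that $\pi_1(\overline Y)/G^\circ\simeq\Z^{10}$, that $G^\circ$ has rank $10$, and that the kernel of $\pi_1(\overline Y)\to\Lambda$ is finite. This kernel lies in the torsion subgroup of $G^\circ$, which is a quotient of $T$. Its order is thus at most $18$ for $B$, and at most $6$ for $U$.

Finally, $\pi_1(U)\to G_6$ is surjective, because it is compatible with the projections to $\Lambda$ and sends $\mu$ to $\mu$. The bound $6$ makes it bijective.
\end{proof}

Let $j_1\colon\pi_1(B)\to G_6$ be induced by the inclusion $B\subset U$, and let $j_2=j_1\circ\hat\sigma_*$. These maps are surjective, and their kernels $K_1$ and $K_2$ are contained in $K$.

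\begin{coro}\label{cor:pi1B}
The groups $K_1$ and $K_2$ have order $3$ and trivial intersection, and $\pi_1(B)/K_1K_2\simeq G_2$. The group $\pi_1(E)$ is a central extension of $\Lambda$ by a group of order $3$ generated by a commutator. In particular, $H_1(E,\Z)=\Lambda$.
\end{coro}

\begin{proof}
The involution $\hat\sigma$ inverts $\mu$. It induces $-1$ on $\Lambda$, so it preserves $\theta$. Consider the map
$$(j_1,j_2)\colon K\longrightarrow\langle\mu\rangle\times\langle\mu\rangle=(\Z/6)^2.$$
It sends $\mu$ to $(1,-1)$, and it sends the commutator of lifts of $a_1$ and $b_1$ to $(1,1)$. These two elements generate the subgroup $\{(m,n)\mid m\equiv n\bmod2\}$, of order $18$. By Proposition~\ref{prop:pi1U}, the group $K$ maps isomorphically onto this subgroup.

Hence $\pi_1(B)$ embeds in $G_6\times G_6$ and $K$ is central. Moreover $K_1=0\times(2\Z/6\Z)$ and $K_2=(2\Z/6\Z)\times0$. All the claims follow, since $\pi_1(E)=\pi_1(B)/\langle\mu\rangle$.
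\end{proof}

\subsection{A vanishing theorem}

\begin{prop}\label{prop:vanishing}
Let $M$ be a local system of finite-dimensional vector spaces on $U$, on which $\mu-1$ is invertible. Then $H^n(U,M)=0$ for $n\le2$.
\end{prop}

\begin{proof}
We may assume that the field is algebraically closed. The dual of $M$ satisfies the same hypothesis. By Poincar\'e duality, it is therefore enough to show that $H_c^n(X\smallsetminus E,M)=0$ for $n>3$.

For $I\subset\{1,\dots,10\}$ of cardinality $r\le3$, let $T_I\subset X\smallsetminus E$ be the set of points that lie on exactly the walls indexed by $I$. The union of the $T_I$ with $|I|\ge r$ is closed for each $r$. It therefore suffices to prove that $H^n_c(T_I,M)=0$ for $n>3$.

Let $D_I=\bigcap_{i\in I}D_i^+$, a smooth projective variety of dimension $3-r$. Let $D_I^\circ\subset D_I$ be the complement of the other components of $\Sigma$. By Proposition~\ref{prop:corners}, we can identify $T_I$ with the part of $R$ lying over $D_I^\circ$. This is a principal $(S^1)^r$-bundle over $D_I^\circ$.

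Since $\pi_1(R)$ is abelian, the pullback of $M$ to $R$ is an iterated extension of rank one local systems $\chi$, each with $\chi(\mu)\ne1$. We treat each $\chi$ separately. If $\chi(\mu_i^+)\neq1$ for some $i\in I$, the fibers $(S^1)^r$ have no cohomology and $H^\bullet_c(T_I,\chi)=0$. Otherwise, $\chi$ descends to $D_I^\circ$. By the Leray spectral sequence, it then remains to prove that
\begin{equation}\label{eq:artin}
H_c^n(D_I^\circ,\chi)=0\qquad\text{for }n>3-r.
\end{equation}

For each $j\notin I$, the relation $\mu_j^+\mu_j^-\mu=1$ provides a sign $\epsilon_j$ such that $\chi(\mu_j^{\epsilon_j})\ne1$. The classes $D_i$, for $i\in I$, are trivial on $D_I$. So Lemma~\ref{lem:quartic}(c) shows that
$$D_I'=D_I\smallsetminus\bigcup_{j\notin I}D_j^{\epsilon_j}$$
is affine. Let $\chi_!$ be the extension by zero of $\chi$ from $D_I^\circ$ to $D_I'$. The divisor $\Sigma$ has normal crossings, and the monodromy around each $D_j^{\epsilon_j}$ is nontrivial. By the K\"unneth formula, the derived direct image of $\chi_!$ in $D_I$ has zero stalks along these divisors. Hence $H_c^n(D_I^\circ,\chi)=H^n(D_I',\chi_!)$. By Artin's theorem, a constructible sheaf on an affine variety has no cohomology above the dimension of that variety. This proves \eqref{eq:artin}.
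\end{proof}

\subsection{The second homotopy group}

\begin{prop}\label{prop:pi2U}
We have $\pi_2(U)=0$.
\end{prop}

\begin{proof}
The ring $\Z[G_6]$ is a finite module over the group ring of the center of $G_6$, which is a finitely generated commutative ring. So $\Z[G_6]$ is Noetherian and its simple modules are finite. The module $\pi_2(U)$ is the second homology group of the universal cover of $U$, hence it is finitely generated. If it is not zero, it has a simple quotient $M$, which is a finite-dimensional vector space over some $\F_p$.

We treat maps as inclusions by means of mapping cylinders. The space $\cL^\times$ is aspherical and has the same fundamental group as $U$, so the relative Hurewicz theorem gives
$$H^3(\cL^\times,U;M)=\Hom_{G_6}(\pi_2(U),M)\neq0.$$
We show that the left-hand side is in fact zero.

If $\mu$ acts nontrivially on $M$, then $\mu-1$ is invertible. The fibers of $\cL^\times\to J_\infty$ then have no cohomology, so $H^\bullet(\cL^\times,M)=0$. We conclude by Proposition~\ref{prop:vanishing}.

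Otherwise, $M$ is a simple $\Lambda$-module. The Gysin sequences of $E\subset X$ and of $J_\infty\subset\cL$ give an exact sequence
$$
H^3(J_\infty,X;M)\to H^3(\cL^\times,U;M)\to H^2(J_\infty,E;M)\xrightarrow{\ \beta\ }H^4(J_\infty,X;M).
$$
Its first term vanishes because \eqref{eq:3conn} is $3$-connected. We must show that $\beta$ is injective.

If $\Lambda$ acts nontrivially on $M$, then $H^\bullet(J_\infty,M)=0$. Corollary~\ref{cor:pi1B} and the inflation-restriction sequence give $H^1(E,M)=0$. So the source of $\beta$ is zero.

There remains the trivial module $M=\F_p$. Since $H_1(E,\Z)=\Lambda$, the group $H^2(J_\infty,E;\F_p)$ injects into $H^2(J_\infty,\F_p)$. An element of $\ker\beta$ is thus a class $\alpha\in H^2(J_\infty,\F_p)$ such that
$$\alpha|_E=0\qquad\text{and}\qquad\alpha\cdot(\theta-6x)=0\ \text{ in } H^\bullet(J,\F_p)[x].$$
If $p\ge5$, then $\theta-6x$ is not a zero divisor, so $\alpha=0$. If $p\le3$, we get $\alpha\in H^2(J,\F_p)$ and $\alpha\theta=0$.

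For $p=3$, multiplication by $\theta$ is injective on $H^2(J,\F_3)$. Indeed, write $\theta=\sum\theta_i$ in a symplectic basis. The monomials involving two different indices have nonzero products with $\theta$, and these products lie in distinct weight spaces. For the remaining terms, $\theta\cdot\sum c_i\theta_i=0$ forces $c_i+c_j=0$ for all $i\neq j$, hence $c_i=0$.

For $p=2$, the restriction $H^2(J,\F_2)\to H^2(E,\F_2)$ is injective, because the kernel of $\pi_1(E)\to\Lambda$ has odd order. So $\alpha=0$ in all cases.
\end{proof}

\section{Homotopy groups of $\sW_A$}\label{sec:homotopy}

We identify $\sW_A$ with the model of Proposition~\ref{prop:model}. Let $\widetilde\sW_A$ be the union of two copies $U_1$, $U_2$ of $U$, with their boundaries glued by $\hat\sigma$. Exchanging the two copies is a free involution with quotient $\sW_A$. We check in Section~\ref{sec:cohomology} that this is the cover described in Theorem~\ref{thm:cohomology}(c).

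\subsection{The double cover}

\begin{prop}\label{prop:cover}
We have $\pi_1(\widetilde\sW_A)\simeq G_2$ and $\pi_2(\widetilde\sW_A)=0$.
\end{prop}

\begin{proof}
By van Kampen's theorem and Corollary~\ref{cor:pi1B}, we have $\pi_1(\widetilde\sW_A)=\pi_1(B)/K_1K_2\simeq G_2$.

Let $\widehat\sW$ be the universal cover. The preimages $\widehat U_1$, $\widehat U_2$, $\widehat B$ of $U_1$, $U_2$, $B$ are connected, with fundamental groups $K_2$, $K_1$ and $K_1\times K_2$. So $H_1(\widehat B)\to H_1(\widehat U_1)\oplus H_1(\widehat U_2)$ is bijective. By Proposition~\ref{prop:pi2U} and Hopf's theorem, $H_2(\widehat U_i)=H_2(\Z/3,\Z)=0$. The Mayer--Vietoris sequence now gives $\pi_2(\widetilde\sW_A)=H_2(\widehat\sW)=0$.
\end{proof}

\subsection{The extension class}
The maps $\aj$ on $U_1$ and $\tau\circ\aj$ on $U_2$ define an equivariant map $\widetilde\sW_A\to J$. It induces a map from $\sW_A$ to the homotopy quotient of $J$ by $\tau$, which is a classifying space for $\overline\Pi=\Lambda\rtimes\{\pm1\}$. We obtain a central extension
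\begin{equation}\label{eq:ext}
1\to\langle\mu\rangle\to\pi_1(\sW_A)\to\overline\Pi\to1
\end{equation}
with kernel of order $2$. It does not split, since $\mu$ is a commutator. Let $\xi\in H^2(\overline\Pi,\F_2)$ be its class.

The conjugacy classes of involutions in $\overline\Pi$ correspond to the $2^{20}$ fixed points $D$ of $\tau$. These correspond in turn to the theta characteristics $L\otimes D$ of $\Gamma$.

\begin{lemm}\label{lem:xi}
The restriction of $\xi$ to the subgroup of order $2$ attached to $D$ is nonzero if and only if $h^0(L\otimes D)$ is even. This happens for $2^9(2^{10}+1)$ points $D$.
\end{lemm}

\begin{proof}
The map $\pi_1(B/\hat\sigma)\to\pi_1(\sW_A)$ is onto, with kernel $K_1K_2$ of odd order. By the five-term exact sequence of \eqref{eq:ext}, the class $\xi$ is therefore the only nonzero element of $H^2(\overline\Pi,\F_2)$ that vanishes on $B/\hat\sigma$. We construct such an element.

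We first show that $3\lambda$ is divisible by $2$ on $B/\hat\sigma$. Let $\cF=\cO_E(3X_p)$. By \eqref{eq:classes}, there is an isomorphism of topological line bundles $N\simeq\Hom(\cF,\sigma^*\cF)$. Composition of homomorphisms then defines a symmetric trivialization $\kappa'$ of $N\otimes\sigma^*N$. The ratio $\kappa/\kappa'$ is a function $E/\sigma\to\C^*$. It has a square root, because $\sigma$ acts by $-1$ on $H_1(E,\Z)=\Lambda$, so that $H^1(E/\sigma,\Z)=0$. After rescaling the isomorphism, we may assume that $\kappa=\kappa'$.

Choose a Hermitian metric on $\cF$. A point of $B$ is now an isometry $v\colon\cF_e\to\cF_{\sigma e}$, and $\hat\sigma v=v^{-1}$. So the pullback of $\cF$ to $B$ descends to $B/\hat\sigma$. The square of the descended bundle is the pullback of the norm of $\cF$ under $E\to E/\sigma$. This norm is $\cO(3\lambda)$, by the equality of divisors that proves the third formula in \eqref{eq:classes}.

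Next, consider the $\tau$-invariant theta divisor $\Theta=\{D\in J\mid h^0(L\otimes D)>0\}$, and give the ideal sheaf $\cO_J(-\Theta)$ its natural linearization. For $D\in E$, we have $h^0(L(D))=h^0(L^2(-D))=3$. By the Riemann--Kempf singularity theorem (\cite[Chapter~VI, \S\S1--2]{ACGH85}), the divisor $\Theta$ has multiplicity $3$ at $\aj(D)$. Its tangent cone there is defined by the determinant of the multiplication map $H^0(L(D))\otimes H^0(L^2(-D))\to H^0(\omega_\Gamma)$, that is, by
$$\det(\ell z_iz_j)_{0\le i,j\le2}\in\Sym^3H^0(\omega_\Gamma).$$
Here $z_0,z_1,z_2$ are coordinates on $\P^2$, and $\ell$ is an equation of the line containing $D$.

Taking cubic Taylor coefficients therefore embeds $\cO_J(-\Theta)|_E$ in $\Sym^3H^0(\omega_\Gamma)\otimes\cO_E$. Its image is the pullback of $\cO_{\check\P^2}(-3)$, since the determinant is homogeneous of degree $3$ in $\ell$. The embedding is equivariant if $\tau$ acts by $-1$ on $\Sym^3H^0(\omega_\Gamma)$. Let $\cT$ be $\cO_J(\Theta)$ with its linearization multiplied by $-1$. We have shown that $\cT|_E$ descends to $\cO(3\lambda)$ on $E/\sigma$.

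The equivariant Chern class of $\cT$ modulo $2$ thus vanishes on $B/\hat\sigma$. It is nonzero, because it restricts to $\theta$ on $J$. So it equals $\xi$. At a fixed point $D$, the multiplicity of $\Theta$ is $h^0(L\otimes D)$, so $\tau$ acts on the fiber of $\cT$ by $(-1)^{h^0(L\otimes D)+1}$. This proves the first claim. The second is the classical count of even theta characteristics in genus $10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:homotopy}}
Choose $s\in\pi_1(\sW_A)\smallsetminus G_2$. By \eqref{eq:ext}, we have $s^2\in\langle\mu\rangle$ and $sgs^{-1}=g^{-1}\mu^{q(g)}$ for $g\in G_2$, where $q(g)\in\F_2$. Since conjugation is a homomorphism, $q$ is a quadratic form on $\Lambda/2\Lambda$ with polar form $\theta$.

Replacing $s$ by $hs$, with $h\in G_2$, adds $\theta(h,\cdot)$ to $q$. So we may assume that $q(a_i)=q(b_i)=0$ for all $i$. The form $q$ then has $2^9(2^{10}+1)$ zeros. Now
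$$(gs)^2=\mu^{q(g)}s^2,$$
and by Lemma~\ref{lem:xi} this element equals $\mu$ for exactly $2^9(2^{10}+1)$ classes $g\in\Lambda/2\Lambda$. Hence $s^2=\mu$, and $\pi_1(\sW_A)\simeq\Pi$.

By Proposition~\ref{prop:cover}, the universal cover $\widehat\sW$ is $2$-connected. The group $\Pi$ contains $\Z^{20}$ with finite index. So $\Z[\Pi]$ is Noetherian and $H^n(\Pi,\Z[\Pi])=0$ for $n<20$. Poincar\'e duality and the spectral sequence of the covering give
$$
H_{6-n}(\widehat\sW)\simeq H^n(\sW_A,\Z[\Pi])\simeq
\begin{cases}0&\text{if }n\le2,\\ \Hom_\Pi(H_3(\widehat\sW),\Z[\Pi])&\text{if }n=3.\end{cases}
$$
As $H_3(\widehat\sW)$ is a finitely generated $\Z[\Pi]$-module, the last group embeds in a free module. Hence $H_3(\widehat\sW)$ is a free abelian group. By the theorems of Hurewicz and Whitehead, $\widehat\sW$ is homotopy equivalent to a bouquet of $3$-spheres.

If $H_3(\widehat\sW)$ had finite rank, the same formula would show that it is zero, because $\Pi$ is infinite. Then $\widehat\sW$ would be contractible, which is impossible since $\Pi$ has torsion.\qed

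\section{Cohomology of $\sW_A$}\label{sec:cohomology}

Since $\pi_2(\sW_A)=0$, the homology and cohomology groups of $\sW_A$ and of its covers agree, in degrees at most $2$, with those of their fundamental groups.

\subsection{Hodge numbers}

\begin{coro}\label{cor:covers}
Let $\sW'\to\sW_A$ be a connected \'etale cover of finite degree $d$. Then $h^{1,0}(\sW')=10$ if the cover factors through $\widetilde\sW_A$, and $h^{1,0}(\sW')=0$ otherwise. In both cases, $h^{2,0}(\sW')=45$, $h^{1,1}(\sW')=100$, and
$$h^{3,0}(\sW')=130d+46-h^{1,0}(\sW'),\qquad h^{2,1}(\sW')=470d+145-h^{1,0}(\sW').$$
\end{coro}

\begin{proof}
Let $\Pi'\subset\Pi$ be a subgroup of finite index. By \eqref{eq:ext}, the algebra $H^\bullet(\Pi',\Q)$ is $\bw\bullet\Lambda_\Q^\vee$ if $\Pi'\subset G_2$, and is the even part of this algebra otherwise. This gives $h^{1,0}(\sW')$. It also shows that the pullback and cup product maps
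$$H^2(\sW',\Q)\longleftarrow H^2(\sW_A,\Q)\longrightarrow H^2(\widetilde\sW_A,\Q)\longleftarrow\bw2H^1(\widetilde\sW_A,\Q)$$
are isomorphisms. They are morphisms of Hodge structures, so $h^{2,0}=\binom{10}2$ and $h^{1,1}=10^2$. The last two numbers follow from \eqref{eq:chi}, which gives
$$1-h^{1,0}+h^{2,0}-h^{3,0}=-130d,\qquad h^{1,0}-h^{1,1}+h^{2,1}-h^{2,0}=470d.\qedhere$$
\end{proof}

The cases $d=1$ and $d=2$, together with the isomorphisms in the proof, establish parts (a) and (c) of Theorem~\ref{thm:cohomology}. In particular, $b_2(\sW_A)=190$ and $b_3(\sW_A)=1582$.

\subsection{Torsion}
Part (b) of Theorem~\ref{thm:cohomology} follows from these Betti numbers and the next proposition, by Poincar\'e duality and the universal coefficient theorem.

\begin{prop}
We have $H_1(\sW_A,\Z)\simeq(\Z/2)^{21}$, and $H_2(\sW_A,\Z)$ is torsion free.
\end{prop}

\begin{proof}
The first claim is read off from the presentation of $\Pi$. For odd $p$, the space $H^2(\Pi,\F_p)=H^2(\Lambda,\F_p)$ has dimension $190=b_2(\sW_A)$, so $H_2(\Pi,\Z)$ has no $p$-torsion. To exclude $2$-torsion, it is enough to prove that
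$$\dim H^2(\Pi,\F_2)\le190+21=211.$$

The Hochschild--Serre spectral sequence of $\Lambda\subset\overline\Pi$ gives $\dim H^2(\overline\Pi,\F_2)\le1+20+190$. In the spectral sequence of \eqref{eq:ext}, the differential $d_2$ on the row of degree $1$ is multiplication by $\xi\neq0$. So $\dim E_3^{2,0}\le210$, and clearly $\dim E_3^{0,2}\le1$. It remains to show that $E_3^{1,1}=0$.

Let $\alpha\in H^1(\overline\Pi,\F_2)=\Hom(\overline\Pi,\F_2)$ satisfy $\alpha\xi=0$. Restrict this equality to the subgroups of order $2$ and apply Lemma~\ref{lem:xi}. We find that the affine function $g\mapsto\alpha(gs)$ on $\Lambda/2\Lambda$ has at least $2^9(2^{10}+1)$ zeros. This is more than half of the points, so the function is identically zero. The images of the elements $gs$ generate $\overline\Pi$, hence $\alpha=0$.
\end{proof}

\end{document}
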